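# Self-Starting Envelope Soliton Oscillator

Claude

*Autonomous unpublished manuscript*

An envelope soliton oscillator is proved to start from noise and settle on a single pulse. The loop is modelled at the envelope level, with a lossy nonlinear line and a lumped amplifier, bandpass filter and saturable absorber. For an open set of designs, and any line loss, one pulse attracts almost every initial state at an exponential rate. The limiting threshold between pulsed and continuous-wave operation is found in closed form.

*Introduction:* Ballantyne [1] proposed the envelope soliton oscillator (ESO) as a source of ultra-wideband pulses. His simulations indicate that a single pulse is an attractor of the circuit. As he noted, they cover neither all initial states nor all time, and his absorber prevents starting from noise. A baseband oscillator that does start itself, by adapting its amplifier to the mean signal, was built by Ricketts, Li and Ham [2].

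The nearest theory concerns mode-locked lasers. Kapitula, Kutz and Sandstede [3] analysed the linear stability of pulses of the averaged master equation. For lumped loops, Shinglot and Zweck [4] found the essential spectrum about a given pulse, and computed pulses and eigenvalues numerically. These results are local. Gordon and Fischer [5] used the variational structure that the averaged equation has when its dispersive and dissipative coefficients are proportional, in order to study noise statistics. The minimizers of the periodic nonlinear Schrödinger (NLS) energy are known [6], and related constrained flows are known to reach a ground state from restricted classes of data [7].

We prove a global result for the lumped loop itself. With a gain-controlled amplifier, and an absorber that passes weak signals, an exactly repeating pulse exists, is stable, and is reached from noise with probability one. We know of no earlier proof of this for a lumped soliton oscillator or passively mode-locked laser. The proof starts from the structure used in [5]. It also draws on two general ideas: gradient-like dynamics survives perturbation [8], and gradient iterations almost never converge to saddles [9].

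*Soliton Equation:* Let the complex envelope $u(X,t)$ have period $L$ in the co-moving coordinate $X$. On the line,

$$iu_t+Pu_{XX}+Q|u|^2u=-i\frac{\ln\mu}{h}\,u,\qquad 0\le t\le h. \tag{1}$$

Here $h$ is the transit time and $\mu>1$ is the gain needed to restore the loss. The restored envelope $z=\mu^{t/h}u$ obeys

$$iz_t+Pz_{XX}+Q\mu^{-2t/h}|z|^2z=0. \tag{2}$$

The mean nonlinear coefficient is $\bar Q=Q(1-\mu^{-2})/(2\ln\mu)$. For $P\bar Q>0$, average-soliton theory [10] predicts the profile

$$A\operatorname{sech}\Big(A\sqrt{\bar Q/2P}\,X\Big). \tag{3}$$

We work in the periodic Sobolev spaces $H^j$, regarded as real spaces, with norms $\|\cdot\|_j$. We write $\langle u,v\rangle=\operatorname{Re}\int\bar uv\,dX$ and $\|u\|^2=\langle u,u\rangle$, and call $E(u)=\|u\|^2$ the energy. The compact abelian group $G$ of phase rotations and translations acts on each $H^j$ by isometries.

*Oscillator Description:* One round trip is the map $\mathcal M=\mathcal{FNAS}$ on $H^1$. Voltages are referred to the line input, so constant losses are cancelled against the fixed part of the gain. The line $\mathcal N$ takes $z(0)$ to $z(h)$ in (2). The absorber, amplifier and filter are

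$$\mathcal Su=\Big(1+\frac{h|u|^2}{1+\sigma|u|^2}\Big)u,\qquad 
\mathcal Au=\frac{e^{hg}\,u}{\big(1+2ph\kappa E(u)^p\big)^{1/2p}},$$

$$\widehat{\mathcal Fu}(k)=\frac{e^{i\theta}}{1+i\theta}\,\hat u(k),\qquad \theta=\sqrt{2h}\,(k-\nu).$$

The absorber is the usual fast one, with saturation power $1/\sigma$ and modulation depth $h/(h+\sigma)$. The amplifier has excess gain $g$ and follows Rapp's compression curve [11], driven by the loop energy. The filter is a single resonator detuned by $\nu$, and $e^{i\theta}$ only removes its delay. All four maps commute with $G$.

The units of $X$ and $u$ make the filter curvature and the absorber slope both equal to $h$. We design near $P=\bar Q$. In unscaled terms, the dispersion divided by the filter curvature is close to the nonlinear phase shift divided by the absorber slope. On any line with $PQ>0$ this fixes the filter bandwidth.

Fix $L,g,\kappa>0$, an integer $p\ge3$, and any real $\lambda$. For $h>0$ and $\sigma\ge0$ put

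$$\varepsilon=h+\sigma+|\nu|+|P-\lambda|+|\bar Q-\lambda|,\qquad 
\kappa_c=\Big(g+\frac{2\pi^2}{L^2}\Big)\Big(\frac{L}{2\pi^2}\Big)^p .$$

Let $\mathsf K(m)$ and $\mathsf E(m)$ be the complete elliptic integrals. If $\kappa<\kappa_c$, we shall see that exactly one $m\in(0,1)$ satisfies

$$g+(2-m)b^2=\kappa\,(4b\,\mathsf E)^p,\qquad b=2\mathsf K/L, \tag{4}$$

and we set $u_*=\sqrt2\,b\operatorname{dn}(bX|m)$. If $\kappa>\kappa_c$, we let $u_*$ be the positive constant with $g+u_*^2=\kappa(Lu_*^2)^p$.

**Theorem.** *Let $\kappa\ne\kappa_c$. There are $\delta,c>0$, independent of $\mu$, such that the following hold whenever $\varepsilon<\delta$.*

*(i) There are $\phi\in H^3$ and $\gamma_*\in G$ with $\mathcal M\phi=\gamma_*\phi$, and $\phi\to u_*$ in $C^2$ as $\varepsilon\to0$. If $\kappa<\kappa_c$, then $|\phi|$ has exactly one local maximum around the loop. If $\kappa>\kappa_c$, then $\phi$ is constant.*

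*(ii) The set $G\phi$ is Lyapunov stable. For every $u_0$ in an open dense subset of $H^1$, there are $\gamma\in G$ and $C_0$ such that*

$$\|\mathcal M^nu_0-\gamma_*^n\gamma\phi\|_1\le C_0e^{-cnh},\qquad n\ge0 .$$

*(iii) This subset has probability one for every Gaussian law on $H^1$ with full support.*

For example, the Fourier coefficients of $u_0$ may be independent complex Gaussians with arbitrarily small positive variances $s_k$, where $\sum(1+k^2)s_k<\infty$. The proof occupies the next three sections. Constants $C$ are independent of $\mu$ and of small $\varepsilon$, and $o(1)$ refers to $\varepsilon\to0$.

*Averaging:* Put $\omega(u)=\kappa E(u)^p-g$. The limiting equation is

$$u_t=(1+i\lambda)u_{XX}+R_0(u),\qquad R_0(u)=(1+i\lambda)|u|^2u-\omega(u)u. \tag{5}$$

Define

$$W(u)=\tfrac12\|u'\|^2-\tfrac14\int|u|^4dX-\tfrac g2E+\frac{\kappa E^{p+1}}{2p+2},\qquad \nabla W=-u''-|u|^2u+\omega u .$$

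Then (5) reads $u_t=-(1+i\lambda)\nabla W+i\lambda\omega u$. Since $\langle\nabla W,iu\rangle=0$,

$$dW/dt=-\|\nabla W\|^2. \tag{6}$$

Integrating $(|u|^2)'$ around the loop gives, for any real $\nu$,

$$\|u\|_\infty^2\le E/L+\|u\|\,\|u'-i\nu u\|. \tag{7}$$

Hence $W$ is coercive on $H^1$. By standard parabolic theory [12], (5) has a global semiflow $\Phi_t$ on $H^1$. The map $\Phi_1$ is smooth, its first two derivatives are bounded on bounded sets, and $D\Phi_1$ is compact.

Let $N=\lfloor1/h\rfloor$ and $\mathcal T=\mathcal M^N$.

**Lemma 1.** *For small $\varepsilon$:*

*(a) Every orbit of $\mathcal M$ eventually stays in one closed ball $B$ of $H^3$, independent of $\varepsilon$. Also, $\mathcal T$ takes bounded sets of $H^1$ to bounded sets of $H^3$, uniformly in $\varepsilon$.*

*(b) As maps of $H^1$, $\mathcal T\to\Phi_1$ in $C^1$, uniformly on bounded sets. Moreover $\|\mathcal Mu-u\|_1=o(1)$ uniformly on bounded sets of $H^2$.*

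*(c) $\mathcal M$ is $C^1$ on $H^1$, and $D\mathcal M(u)$ has dense range for every $u$.*

*Proof.* **One trip.** Put $U=\mathcal Fe^{ihP\partial^2}$ and define $R$ by $\mathcal Mu=U(u+hR(u))$. The line satisfies

$$e^{-ihP\partial^2}\mathcal Nv=v+iQ\int_0^h\mu^{-2t/h}e^{-itP\partial^2}(|z|^2z)\,dt,\qquad \int_0^h|Q|\mu^{-2t/h}dt=h|\bar Q| .$$

The spaces $H^1$ and $H^2$ are algebras. So on bounded sets of either, $e^{-itP\partial^2}z(t)-v$ is $O(h)$, together with its derivative in $v$. On the same sets, $(\mathcal S-1)/h$ and $(\mathcal A-1)/h$ converge in $C^1$ to $|u|^2u$ and $-\omega(u)u$. Thus $R$ and $DR$ are bounded on these sets. Since $\|e^{itP\partial^2}-1\|_{H^1\to L^2}\le\sqrt{2|P|h}$ for $0\le t\le h$, we also have

$$\|R(u)-R_0(u)\|+\|DR(u)-DR_0(u)\|_{H^1\to L^2}=o(1), \tag{8}$$

uniformly on bounded sets of $H^1$.

An orbit $u_n=\mathcal M^nu_0$ obeys

$$u_n=U^nu_0+h\sum_{j<n}U^{n-j}R(u_j). \tag{9}$$

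The multiplier of $U^n$ has squared modulus at most $[1+2nh(k-\nu)^2]^{-1}$. So $U$ does not increase any $H^j$ norm, and

$$\|U^n\|_{H^j\to H^{j+1}}\le C(nh)^{-1/2},\qquad 0<nh\le2. \tag{10}$$

**Energy bound.** Assume $u_0\neq0$, and let $Y_n=\|u_n\|^2+2h\|u_n'-i\nu u_n\|^2$. For $n\ge1$ this is exactly the energy entering the filter. As $\mathcal N$ conserves energy,

$$Y_{n+1}^{-p}=e^{-2phg}\big(E(\mathcal Su_n)^{-p}+2ph\kappa\big).$$

Therefore $Y_n\le Ch^{-1/p}$ for $n\ge1$, and (7) gives $h\|u_n\|_\infty^2\le Ch^{1/2-1/p}\le1$. Using (7) again, with Young's inequality,

$$E(\mathcal Su_n)\le E(u_n)\big(1+3h\|u_n\|_\infty^2\big)\le Y_n+3hY_n^2/L+\tfrac98hY_n^3 .$$

With $x_n=Y_n^{-p}$ it follows that

$$x_{n+1}\ge e^{-2phg}\Big[x_n+2ph\kappa-Ch\big(x_n^{1-1/p}+x_n^{1-2/p}\big)\Big].$$

Since $p>2$, there is a fixed $x_*>0$ such that $x_{n+1}\ge x_n+h\kappa$ if $x_n\le x_*$, and $x_{n+1}\ge x_*/2$ otherwise. Every orbit thus eventually has $x_n\ge x_*/2$. For $u_0$ in a fixed bounded set of $H^1$ and small $h$, the argument applies from $n=0$ and gives $x_n\ge\min(x_0,x_*/2)$.

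**Higher norms.** Suppose now that $Y_n\le C$ for all $n\ge0$. Then $\|u_n\|_1\le Ch^{-1/2}$ and $\|u_n\|_\infty^2\le C\|u_n\|_1$. So $\mathcal S$ and $\mathcal A$ at most double the $L^2$ and $H^1$ norms. The same holds along the line, because

$$\frac{d}{dt}\|z\|_1\le C|Q|\mu^{-2t/h}\|z\|_1^2\qquad\text{and}\qquad h\|z(0)\|_1=O(h^{1/2}).$$

Adding the three increments gives $\|R(u_n)\|\le C\|u_n\|_1$.

Put $y_n=\sqrt{(n+1)h}\,\|u_n\|_1$. From (9), (10) and $\sum_{j=1}^n[j(n+1-j)]^{-1/2}\le\pi$,

$$y_0\le C,\qquad y_n\le C+C\sqrt{(n+1)h}\,\max_{j<n}y_j .$$

Hence $y_n\le2C$ while $nh\le\tau$, for some fixed small $\tau$. Restarting from later indices bounds $\|u_n\|_1$ for all $nh\ge\tau/2$. If $u_0$ is bounded in $H^1$, the earlier indices are covered by

$$\|u_n\|_1\le\|u_0\|_1+C\sqrt{nh}\,\max_{j<n}\|u_j\|_1 .$$

Now $R(u_n)$ is bounded in $H^1$, so (9) and (10) bound $u_n$ in $H^2$ after any fixed positive time. Repeating this step gives an $H^3$ bound, and proves (a).

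**Convergence.** For $|t-nh|\le h$ and $0\le t\le2$, each multiplier of $U^n-e^{t(1+i\lambda)\partial^2}$ is bounded by 2 and tends to zero uniformly in $t$. This difference is therefore $o(1)$ as an operator $H^1\to L^2$. On bounded sets of $H^1$, the map $R_0$ is Lipschitz in the $L^2$ norm.

Subtract Duhamel's formula for (5) from (9), and use (8). The error $e(t)=\|u_{\lfloor t/h\rfloor}-\Phi_tu_0\|$ satisfies

$$e(t)\le o(1)+C\int_0^te(s)\,ds,$$

so $e(1)=o(1)$. Interpolation with the $H^2$ bounds gives convergence in $H^1$.

The variation $v_n=D\mathcal M^n(u_0)v_0$, with $\|v_0\|_1\le1$, obeys (9) with $DR(u_j)v_j$ in place of $R(u_j)$. It is bounded in $H^1$ for $n\le N$ by Gronwall's inequality, and in $H^2$ at $n=N$ by (10). On bounded sets of $H^1\times H^1$, the map $(u,v)\mapsto DR_0(u)v$ is Lipschitz in the $L^2$ norms. The same subtraction and interpolation therefore give $D\mathcal T\to D\Phi_1$ in operator norm. Finally, $\mathcal Mu-u=(U-1)u+hUR(u)$ and $\|U-1\|_{H^2\to H^1}=o(1)$. This proves (b).

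**Range.** The derivative of $\mathcal S$ is pointwise multiplication by an invertible real matrix with $H^1$ entries. The derivative of $\mathcal A$ is invertible, because the gain is positive and the output energy has positive derivative with respect to the input energy. The map $\mathcal N$ is a diffeomorphism, since (2) is well posed in $H^1$ in both time directions. (For $P\ne0$, the Hamiltonian identity and (7) exclude blow-up. For $P=0$ the solution is explicit.) No multiplier of $\mathcal F$ vanishes, so its range is dense. ∎

*Stationary Modes:* The critical points of $W$ solve

$$u''+|u|^2u=\omega u,\qquad \omega=\kappa E^p-g. \tag{11}$$

Let $\mathcal H$ be the Hessian of $W$ at such a point. Its quadratic form is

$$q(v)=\langle\mathcal Hv,v\rangle=\langle\Lambda_1v,v\rangle-2\int(\operatorname{Re}\bar uv)^2dX+2p\kappa E^{p-1}\langle u,v\rangle^2,$$

where $\Lambda_1=-\partial^2+\omega-|u|^2$. The kernel of $\mathcal H$ contains $Z=\operatorname{span}_{\mathbb R}(iu,u')$, the tangent space of $Gu$.

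**Lemma 2.** *The critical points form finitely many $G$-orbits. At $u_*$ we have $q\ge0$ and $\ker\mathcal H=Z$. At every critical point outside $Gu_*$, the form $q$ takes a negative value.*

*Proof.* **Finiteness.** Equation (11) gives $\|u'\|^2+\kappa E^{p+1}=\int|u|^4+gE$. By (7), the quantities $\omega$ and $\|u\|_\infty$ are bounded on the critical set.

Put $I=|u|^2$. If $I$ is a nonzero constant, then $u$ is a plane wave with $k^2=I-\omega$ bounded and $g+I-k^2=\kappa(LI)^p$. There are finitely many such orbits.

Suppose $I$ is not constant. The first integrals $J=\operatorname{Im}\bar uu'$ and $|u'|^2+I^2/2-\omega I$ give

$$I'^2=-2(I-I_1)(I-I_2)(I-I_3),\qquad I_1+I_2+I_3=2\omega,\qquad I_1I_2I_3=-2J^2 .$$

Here $I$ ranges over $[I_2,I_3]$, the roots are simple, and $I_1\le0\le I_2$. Write $m'=1-m$ and $r=\mathsf E/\mathsf K$. Up to translation,

$$I=2b^2\big(\operatorname{dn}^2(bX|m)+\chi\big),\qquad b=2\ell\mathsf K/L,\qquad -m'\le\chi\le0,$$

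$$\omega=b^2(3\chi+1+m'),\qquad E=2b^2L(r+\chi), \tag{12}$$

with $0<m<1$ and $\ell$ the number of humps. As $2b^2=I_3-I_1$ is bounded, so is $\ell$. The triple $(\ell,m,\chi)$ determines $\omega$, $I$ and $J^2$, and hence at most two orbits.

By (11), $u$ is an $L$-periodic eigenfunction of the Lamé operator $-\partial^2-2b^2\operatorname{dn}^2(bX|m)$, with eigenvalue $-b^2(\chi+1+m')$. On the real line this operator has spectrum [13]

$$[-b^2(1+m'),-b^2]\ \cup\ [-b^2m',\infty),$$

and our eigenvalue lies in the first band. For fixed $\ell$, Rellich's theorem [14] arranges the periodic eigenvalues in branches analytic for $-1<m<1$. The gap is open for $0<m<1$, so a branch that meets the first band stays in it throughout that interval. Only finitely many branches do so.

On each of them, (12) makes $g+\omega=\kappa E^p$ an analytic equation in $m$. It fails near $m=1$, where $b\to\infty$, $\omega\sim b^2$ and $E\sim4\ell b$. It therefore has finitely many roots in $(0,1)$.

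**Negative directions.** At $u=0$ we have $q(1)=-gL<0$. Let $u\ne0$, so that $\Lambda_1u=0$. If zero is not the lowest eigenvalue of $\Lambda_1$, then the lowest eigenfunction is orthogonal to $u$ and makes $q$ negative. Otherwise $u$ is positive after a phase rotation.

For positive $u$, the form $q$ splits into real and imaginary parts. On imaginary $v$ it is nonnegative, with kernel spanned by $iu$. On real $v$,

$$q(v)=\langle\Lambda_3v,v\rangle+2p\kappa E^{p-1}\langle u,v\rangle^2,\qquad \Lambda_3=-\partial^2+\omega-3u^2 .$$

A nonconstant positive solution has $\chi=0$. Its derivative lies in $\ker\Lambda_3$ and has $2\ell$ zeros. By Sturm's oscillation theorem [13], $\Lambda_3$ then has at least $2\ell-1$ negative eigenvalues (compare [6]). For $\ell\ge2$, the rank-one term cannot remove them all.

The positive constant solution is unique, because $(g+E/L)/E^p$ decreases strictly from infinity to zero. It has $E>2\pi^2/L$ exactly when $\kappa<\kappa_c$. The values of $q$ on the normalized real Fourier modes are $k^2-2E/L$ for $k\ne0$, and $2p(g+E/L)-2E/L>0$ for $k=0$. So $q$ has a negative direction if $\kappa<\kappa_c$. If $\kappa>\kappa_c$, it is nonnegative with kernel $Z$.

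**The one-hump branch.** For $\ell=1$ and $\chi=0$ we have $E=8\mathsf{KE}/L$ and $\omega=4(1+m')\mathsf K^2/L^2$. Let a dot denote $d/dm$. The standard identities $2m\dot{\mathsf K}/\mathsf K=r/m'-1$ and $2m\dot{\mathsf E}/\mathsf E=1-1/r$ give

$$2m\frac{\dot E}{E}=\frac r{m'}-\frac1r,\qquad 2m\frac{d}{dm}\ln\frac{\omega}{E^3}=\frac3r-\frac r{m'}-\frac4{1+m'} . \tag{13}$$

Now $r$ is the mean of $\operatorname{dn}^2$, and $\operatorname{dn}(x)\operatorname{dn}(x+\mathsf K)=\sqrt{m'}$. Hence $r>\sqrt{m'}$, and $\dot E>0$.

Put $s=(m')^{1/4}$ and $y=s+1/s>2$. Landen's transformation [15] gives $r=\frac12(1+s^2)^2r_1-s^2$, where $r_1$ is the same ratio at the parameter with $\sqrt{m_1'}=2s/(1+s^2)$. Applying $r_1>\sqrt{m_1'}$ yields $r>s^2(y-1)$. The second expression in (13) decreases with $r$, so it is less than

$$\frac1{s^2}\Big[\frac3{y-1}-(y-1)-\frac4{y^2-2}\Big]=-\frac{y(y+2)(y-2)^2}{s^2(y-1)(y^2-2)}<0 .$$

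Since $p\ge3$, the function $(g+\omega)/E^p$ has negative derivative. It falls from $\kappa_c$ at $m=0$ to zero at $m=1$. Thus (4) has one root if $\kappa<\kappa_c$, and none otherwise. At the root,

$$\dot\omega<p\kappa E^{p-1}\dot E. \tag{14}$$

The coercive functional $W$ has a minimizer, and for $\kappa<\kappa_c$ the only remaining candidate is $u=u_*$, up to $G$. Hence $q\ge0$ there.

Let a real $v$ lie in $\ker\mathcal H$. Pair $\mathcal Hv=0$ with $\dot u$, and use $\Lambda_3\dot u=-\dot\omega u$. This gives $(p\kappa E^{p-1}\dot E-\dot\omega)\langle u,v\rangle=0$. By (14), $\langle u,v\rangle=0$, and so $\Lambda_3v=0$. The odd part of $v$ is then a multiple of $u'$.

For the even part $v_e$ we use the sign argument of Kwong [16]. It is orthogonal to $u$, and also to $u^3=-\frac12\Lambda_3u$. If $v_e\neq0$, Sturm separation with $u'$ shows that it changes sign exactly once in $(0,L/2)$, say at $X_0$. So does $u(u^2-u(X_0)^2)$, which contradicts the orthogonality. Hence $\ker\mathcal H=Z$. ∎

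*Attraction:* A critical point $u_c$ is fixed by $e^{-i\lambda\omega(u_c)}\Phi_1$. When working near $u_c$ we include this rotation in both $\Phi_1$ and $\mathcal T$, which changes no $G$-orbit. The compact operator $\mathcal D=D\Phi_1(u_c)$ is the time-one map of

$$v_t=-(1+i\lambda)\mathcal Hv+i\lambda\,\big(D\omega(u_c)v\big)\,u_c .$$

It fixes $Z$ pointwise. Since $\mathcal H(iu_c)=0$, solutions satisfy $dq(v)/dt=-2\|\mathcal Hv\|^2$.

The spectrum of $\mathcal H$ is discrete. So $\|\mathcal Hv\|^2\ge c_1|q(v)|$ for some $c_1>0$, and there are two consequences.

- If $u_c\notin Gu_*$, a negative value of $q$ grows exponentially. The spectral radius of $\mathcal D$ then exceeds one.
- At $u_*$, the form $q$ decays exponentially and is equivalent to $\operatorname{dist}(v,Z)^2$. So for some fixed $j$, $\operatorname{dist}(\mathcal D^jv,Z)\le\frac18\|v\|_1$ for all $v$.

Distances are taken in $H^1$. In the next four steps we first fix a small radius $\rho$, common to the finitely many critical orbits, and then take $\varepsilon$ small.

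**Step 1: every orbit of $\mathcal T$ eventually stays within $\rho$ of one critical orbit.** Let $U_i$ be the open $\rho$-neighbourhoods of the critical orbits, and $W_i$ the critical values. For small $\rho$ and $\varepsilon$, these neighbourhoods are disjoint and $\mathcal T$ cannot jump from one to another.

The ball $B$ is compact in $H^1$. By (6), $W(u)-W(\Phi_1u)\ge2d$ on $B\setminus\bigcup U_i$ for some $d>0$. Take $d$ smaller than every gap between distinct $W_i$. Choose smaller open neighbourhoods $V_i\subset U_i$ on which $|W-W_i|<d/4$. By Lemma 1(b), a step of $\mathcal T$ starting in $B$:

- raises $W$ by less than $d/4$;
- lowers $W$ by at least a fixed positive amount if it starts outside $\bigcup V_i$;
- lowers $W$ by at least $d$ if it starts outside $\bigcup U_i$.

An orbit in $B$ must therefore visit $\bigcup V_i$ infinitely often. For successive visits to $V_i$ and $V_{i'}$ we get $W_{i'}<W_i+3d/4$, and hence $W_{i'}\le W_i$. If the orbit leaves $\bigcup U_i$ between these visits, then $W_{i'}<W_i-d/4$. This can happen only finitely often, which proves the claim.

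**Step 2: orbits near $Gu_*$ converge to a repeating mode.** Give $H^1/G$ the complete metric $\min_\gamma\|u-\gamma v\|_1$. For two classes in the closed $\rho$-ball about $[u_*]$, choose representatives $u,v$ that attain their distance, with $\|u-u_*\|_1\le\rho$.

By Lemma 1(b) and the choice of $j$, there is a generator $\xi=i\alpha+\beta\partial_X$ with $|\xi|\le C\|u-v\|_1$ such that

$$\|\mathcal T^jv-\mathcal T^ju-\xi u_*\|_1\le\tfrac14\|u-v\|_1 .$$

The point $w=\mathcal T^ju$ is close to $u_*$ in $H^1$ and bounded in $H^3$, so it is close to $u_*$ in $H^2$. Hence, for small $\rho$ and $\varepsilon$,

$$\|e^\xi w-w-\xi u_*\|_1\le\int_0^1\|e^{t\xi}\xi w-\xi u_*\|_1\,dt\le\tfrac14\|u-v\|_1 .$$

Thus $\mathcal T^j$ at least halves distances in the ball. It moves $[u_*]$ by $o(1)$, so it maps the ball into itself. It has a unique fixed class $[\phi]$ there, and this class tends to $[u_*]$.

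The function $\phi$ is bounded in $H^3$. By Lemma 1(b), $[\mathcal M\phi]$ also lies in the ball. It too is fixed by $\mathcal T^j$, so $\mathcal M\phi=\gamma_*\phi$ for some $\gamma_*\in G$.

Interpolation gives $\phi\to u_*$ in $C^2$ for a suitable representative. For $\kappa<\kappa_c$, the positive function $u_*$ has just two critical points, both nondegenerate, and so has $|\phi|$. For $\kappa>\kappa_c$, the class $[\phi]$ is a limit of iterates of a constant, and $\mathcal M$ preserves constants. This proves (i).

The contraction makes $G\phi$ stable. It also shows that every orbit entering the ball has $\operatorname{dist}(u_n,G\phi)=O(e^{-cnh})$, with $c=(\ln2)/j$. The map $\gamma_*^{-1}\mathcal M$ is locally Lipschitz and fixes $G\phi$ pointwise. The increments of $\gamma_*^{-n}u_n$ are therefore $O(e^{-cnh})$, and summing them gives the estimate in (ii). The basin is open, since it consists of the states whose orbits enter the interior of the ball.

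**Step 3: orbits trapped near any other mode satisfy a cone condition.** Let $u_c\notin Gu_*$ be critical. Let $\Sigma$ be the closed set of states whose forward $\mathcal T$-orbits stay at distance at most $\rho$ from $Gu_c$.

Split $H^1=X_+\oplus X_-$, where $X_+\neq0$ is the spectral subspace of $\mathcal D$ outside the closed unit disc. There are numbers $a_+>a_->1$ and an equivalent norm $|v|=\max(|v_+|,|v_-|)$ with

$$|\mathcal Dv_+|\ge a_+|v_+|,\qquad |\mathcal Dv_-|\le a_-|v_-| .$$

Let $\mathcal C=\{|v_-|<|v_+|\}$. For some $\eta\in(0,1)$, every operator within $\eta$ of $\mathcal D$ preserves this open cone and expands $|v|$ on it by a factor of at least $a_-$.

We can choose $\rho_1,c_2>0$ and a neighbourhood $G_0$ of the identity in $G$ such that, for small $\varepsilon$,

$$\operatorname{dist}(u_c+w,Gu_c)\ge c_2\|w\|_1\qquad(w\in\mathcal C,\ \|w\|_1\le\rho_1), \tag{15}$$

$$\|\gamma D\mathcal T(u)-\mathcal D\|_{H^1\to H^1}\le\eta\qquad(\gamma\in G_0,\ \|u-u_c\|_1\le2\rho_1). \tag{16}$$

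Indeed, (15) holds because $Gu_c$ is a compact smooth manifold with tangent space $Z\subset X_-$. Estimate (16) follows from Lemma 1(b) and the compactness of $\mathcal D$, which makes $\gamma\mathcal D$ norm-continuous in $\gamma$. Put $\rho_2=\rho_1/(\|\mathcal D\|+1)$, and require $2\rho\le\rho_1$ and $3\rho<c_2\rho_2$. We claim that

$$u,v\in\Sigma,\quad\|\gamma_0u-u_c\|_1\le2\rho,\quad\|v-u\|_1\le\rho_2\quad\Longrightarrow\quad\gamma_0(v-u)\notin\mathcal C. \tag{17}$$

Suppose $\|\gamma_n\mathcal T^nu-u_c\|_1\le2\rho$. Then $\gamma_n\mathcal T^{n+1}u$ is within $C\rho+o(1)$ of $u_c$, and within $\rho$ of some point of $Gu_c$. The map $\gamma\mapsto\gamma u_c$ is open onto $Gu_c$. So for small $\rho$ and $\varepsilon$, that point is $\gamma^{-1}u_c$ with $\gamma\in G_0$. Set $\gamma_{n+1}=\gamma\gamma_n$. This defines $\gamma_n$ for all $n$, with the same bound at each stage.

Let $w_n=\gamma_n(\mathcal T^nv-\mathcal T^nu)$. While $\|w_n\|_1\le\rho_1$, the mean value formula and (16) show that $w_{n+1}$ is the image of $w_n$ under an operator within $\eta$ of $\mathcal D$. If $w_0\in\mathcal C$, then $w_n$ stays in $\mathcal C$ and grows until $\rho_2<\|w_n\|_1\le\rho_1$. At that stage (15) gives

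$$\operatorname{dist}(\mathcal T^nv,Gu_c)\ge c_2\rho_2-2\rho>\rho .$$

This contradicts $v\in\Sigma$, and proves (17).

**Step 4: the exceptional states are negligible.** By Steps 1 and 2, every state outside the basin lies in one of the countably many closed sets $\mathcal T^{-n}\Sigma$.

Fix a Gaussian law with full support. Finite linear combinations of the eigenvectors of its covariance are dense in $H^1$. Along any such nonzero direction, its conditional laws on lines are nondegenerate Gaussians.

Take $x\in\mathcal T^{-n}\Sigma$, and choose $\gamma_0$ with $\|\gamma_0\mathcal T^nx-u_c\|_1\le\rho$. By Lemma 1(c), $D\mathcal T^n(x)$ has dense range. So one of these directions $e$ satisfies $\gamma_0D\mathcal T^n(x)e\in\mathcal C$.

By continuity of $D\mathcal T^n$, there is a small ball about $x$ on which $\gamma_0(\mathcal T^nx'-\mathcal T^nx'')\in\mathcal C$ whenever $x'-x''$ is a nonzero multiple of $e$. By (17), after shrinking the ball, each line parallel to $e$ meets $\mathcal T^{-n}\Sigma$ at most once inside it. This part of $\mathcal T^{-n}\Sigma$ has empty interior, and has probability zero by Fubini's theorem.

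Countably many such balls cover $\mathcal T^{-n}\Sigma$, which gives (iii). Baire's theorem gives the density in (ii), and the Theorem is proved. ∎

*Discussion:* In the model above, a single pulse is the only stable mode when $\kappa<\kappa_c$, and almost every initial state reaches it. The condition $\kappa<\kappa_c$ holds on every sufficiently long loop. As $L\to\infty$, equation (4) gives

$$u_*\to\sqrt2\,b\operatorname{sech}(bX),\qquad g+b^2=\kappa(4b)^p .$$

This is the soliton (3) with $P=\bar Q$. Its bandwidth increases with the excess gain, as in the simulations of [1]. The loss within one trip may be arbitrarily large.

Each of the two changes to the loop of [1] has a purpose. An absorber that blocks weak signals makes the zero state attracting, so the loop cannot start. Without gain control, $q(u)=-2\int|u|^4<0$ at every nonzero stationary mode of (5), so none of them is stable.

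The Theorem has limits. It concerns the periodic envelope model, and not the Kirchhoff equations of the ladder or the component values of [1]. It requires the average-soliton regime, a weakly saturated absorber, and approximate matching of $P$ and $\bar Q$. The tolerance $\delta$ depends on $L,g,\kappa,p$ and $\lambda$, and is not computed. Noise enters only through the initial state. An explicit tolerance, and the time needed to start under continuing noise, remain to be found.
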